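\documentclass{amsart}

\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Ricci-Flat Submanifolds]{Ricci-Flat Submanifolds of \\ Codimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the nonflat Ricci-flat submanifolds of codimension two of Euclidean space, in every dimension and with no further hypothesis. On an open dense subset, they are locally obtained from two families of rotational submanifolds by taking cylinders and cones. The complete ones are cylinders over the Riemannian Schwarzschild spaces or over B\"ohm's Ricci-flat manifolds $\R^{p+1}\times\s^q$. We obtain the corresponding classification for Einstein submanifolds $M^n\subset\s^{n+2}$ with Einstein constant $n-1$. We also show that all of B\"ohm's doubly warped Einstein metrics on spheres and products of spheres occur in this way, and that they embed isometrically in $\R^{n+2}$. The main step of the proof is to show that there are at most three distinct nonzero principal normals.
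\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is isometric immersions $f\colon M^n\to\Q_\epsilon^{n+2}$ of Einstein manifolds. Here, $\Q^{n+2}_\epsilon$ is hyperbolic space, Euclidean space or the unit sphere, for $\epsilon=-1,0,1$, respectively. All manifolds are connected and all maps are smooth. As in \cite{lms}, an Einstein manifold is called \emph{trivial} if its sectional curvature is constant. Nontrivial ones have dimension at least four.

Einstein hypersurfaces of space forms were classified by Fialkow \cite{fialkow} (see also \cite{ryan}), and those of Euclidean space are all trivial. De Lima, Manfio and dos Santos \cite{lms} studied the same problem in warped products $I\times_\omega\Q_\epsilon^n$. For $n>3$, they found that there are at most three principal curvatures, and they gave nontrivial examples. When $|\omega'|<1$, the space $I\times_\omega\s^n$ is a rotational hypersurface of $\R^{n+2}$. So, their problem is then a special case of the next step after Fialkow's theorem, namely, codimension two. We answer the following question:
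\[
\text{\emph{Which are the nonflat Ricci-flat submanifolds $M^n$ of $\R^{n+2}$}?}
\]

The earlier results on Einstein submanifolds of codimension two require additional hypotheses. Onti \cite{onti} assumed parallel mean curvature and flat normal bundle. Dajczer, Onti and Vlachos \cite{dov2,dov3} assumed that the metric is a warped product of a prescribed kind. The theorems of \cite{dov3} reduce the problem studied there to the above question, which is left open in that paper.

Since cones are among the answers, it is natural to treat all space forms together. We call an immersion $f\colon M^n\to\Q_\epsilon^{n+2}$ \emph{relatively Ricci-flat} if
\[
\Ric_M=(n-1)\epsilon\, g .
\]

We begin with examples. Let $g_p$ be the metric of the unit sphere $\s^p$. For $p\ge1$, $q\ge2$ and $n=p+q+1$, the \emph{doubly warped} metric
\begin{equation}\label{eq-doubly}
g=ds^2+u(s)^2g_p+v(s)^2g_q
\end{equation}
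has Ricci curvature $(n-1)\epsilon$ if and only if
\begin{equation}\label{eq-ode}
\begin{aligned}
-(p+q)\epsilon&=p\,\frac{u''}{u}+q\,\frac{v''}{v}
=\frac{u''}{u}+(p-1)\frac{u'^2-1}{u^2}+q\,\frac{u'v'}{uv}\\
&=\frac{v''}{v}+(q-1)\frac{v'^2-1}{v^2}+p\,\frac{u'v'}{uv}.
\end{aligned}
\end{equation}
For $\epsilon=0$, the solution with
\begin{equation}\label{eq-initial}
u(0)=0,\quad u'(0)=1,\quad v(0)>0,\quad v'(0)=0
\end{equation}
defines a complete Ricci-flat metric on $\R^{p+1}\times\s^q$, unique up to scale. We denote this manifold by $\B^{p,q}$. It is the Riemannian Schwarzschild space if $p=1$, and it is due to B\"ohm \cite{bohm2} if $p\ge2$.

For $\epsilon=1$ and $p,q\ge2$, consider a solution on a compact interval which is positive in the interior. Suppose that, about each endpoint, one of $u,v$ is odd with derivative $\pm1$, and the other is even and positive. Then \eqref{eq-doubly} is a metric on $\s^n$ or on a product of two spheres, and we speak of a \emph{closed doubly warped Einstein manifold}. For $5\le n\le 9$, B\"ohm \cite{bohm1} found infinitely many pairwise nonisometric such metrics on $\s^n$ and on $\s^{p+1}\times\s^q$.

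\begin{theorem}\label{th-existence}
Let $n=p+q+1$. The following assertions hold:
\begin{itemize}[parsep=1ex]
\item[\rm i)] $\B^{p,q}$ has a proper isometric embedding into $\R^{n+2}$, given by
\begin{equation}\label{eq-embedding}
(s,y,z)\mapsto\Big(\int_0^s\sqrt{1-u'^2-v'^2},\; u(s)y,\; v(s)z\Big),\quad y\in\s^p,\ z\in\s^q.
\end{equation}
\item[\rm ii)] Every closed doubly warped Einstein manifold has an isometric embedding into $\R^{n+2}$ and an isometric immersion into $\s^{n+2}$.
\end{itemize}
\end{theorem}

The case $p=1$ of (i) is known \cite{dov2,ge-zhao}. To our knowledge, (ii) provides the first closed inhomogeneous Einstein submanifolds of codimension two of Euclidean space.

The classification rests on the following bound, which is a counterpart of the bound on principal curvatures in \cite{lms}.

\begin{theorem}\label{th-three}
Let $f\colon M^n\to\Q_\epsilon^{n+2}$ be a nontrivial relatively Ricci-flat immersion. Then its normal bundle is flat, and it has at most three distinct nonzero principal normals at each point.
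\end{theorem}

Flatness of the normal bundle is elementary and known (cf.\ \cite[Exercise 3.18]{dt}). The content of the theorem is the bound.

\begin{definition}
Let $\epsilon\in\{0,1\}$. A \emph{model} is an immersion $f_0$ of an $m$-dimensional manifold into $\Q_\epsilon^{m+2}\subset\R^{m+2+\epsilon}$ of one of the following types.
\begin{itemize}[parsep=1ex]
\item[\rm a)] \emph{Schwarzschild type.} Here, $m=q+2\ge4$ and
\[
f_0(x,z)=(h(x),v(x)z),\qquad x\in\Sigma^2,\ z\in\s^q,\quad h\colon\Sigma^2\to\R^{3+\epsilon}.
\]
Either the induced metric is
\begin{equation}\label{eq-schwarzschild}
\frac{dv^2}{U(v)}+U(v)\,d\theta^2+v^2g_q,\qquad U(v)=1-\epsilon v^2-\delta v^{1-q},\quad\delta>0,
\end{equation}
or else $\epsilon=1$, $v^2=\frac{q-1}{q+1}$, and $h$ induces a metric of curvature $q+1$.
\item[\rm b)] \emph{B\"ohm type.} Here, $m=p+q+1$ with $p,q\ge2$, and
\[
f_0(s,y,z)=(h(s),u(s)y,v(s)z),\qquad y\in\s^p,\ z\in\s^q,\quad h(s)\in\R^{1+\epsilon},
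\]
where $(h,u,v)$ has unit speed and $(u,v)$ solves \eqref{eq-ode}.
\end{itemize}
\end{definition}

The Euclidean models of Schwarzschild type appear in \cite{dov2}. In them, $h$ is an arbitrary isometric immersion of $(U^{-1}-1)dv^2+U\,d\theta^2$ into $\R^3$. Our main result says that the models account for all examples.

\begin{theorem}\label{th-local}
Let $f\colon M^n\to\Q_\epsilon^{n+2}$, $\epsilon\in\{0,1\}$, be a nontrivial relatively Ricci-flat immersion. Then, near each point of an open dense subset of $M$, it is congruent to an open part of one of the following:
\begin{itemize}[parsep=1ex]
\item[\rm i)] $\epsilon=0$: $(x,w)\mapsto(f_0(x),w)$, where $w\in\R^{n-m}$ and $f_0$ is a model in $\R^{m+2}$.
\item[\rm ii)] $\epsilon=0$: $(x,r,w)\mapsto(rf_0(x),w)$, where $r>0$, $w\in\R^{n-m-1}$ and $f_0$ is a model in $\s^{m+2}$.
\item[\rm iii)] $\epsilon=1$: $(x,w)\mapsto(\sqrt{1-|w|^2}f_0(x),w)$, where $w\in\R^{n-m}$, $|w|<1$, and $f_0$ is a model in $\s^{m+2}$.
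\end{itemize}
Conversely, all these immersions are relatively Ricci-flat.
\end{theorem}

In particular, the Schwarzschild metric is, locally, the only nonflat Ricci-flat four-dimensional metric which can be realized in $\R^6$. This settles the Riemannian version of the problem of vacuum spacetimes of embedding class two (see \cite{barnes} for the Lorentzian problem, which we do not consider).

Combining Theorems \ref{th-existence} and \ref{th-local}, we obtain two global results.

\begin{theorem}\label{th-complete}
A complete nonflat Ricci-flat manifold $M^n$ admits an isometric immersion $f$ into $\R^{n+2}$ if and only if it is isometric to some $\B^{p,q}\times\R^{d}$, with $p\ge1$, $q\ge2$ and $d\ge0$. In this case, $f$ is congruent to $f_0\times{\rm Id}_{\R^d}$. If $p=1$, then $f_0$ is of Schwarzschild type. If $p\ge2$, then $f_0$ is the embedding \eqref{eq-embedding}.
\end{theorem}

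\begin{theorem}\label{th-closed}
Let $M^n$, $n\ge4$, be complete and simply connected, with $\Ric_M=(n-1)g$. Then $M$ admits an isometric immersion into $\s^{n+2}$ if and only if it is a round sphere, a product of round spheres of dimensions $2$ and $n-2$, or a closed doubly warped Einstein manifold.
\end{theorem}

Let us describe the proof of Theorem \ref{th-three}. The principal normals lie on a circle through the origin of the normal plane. If at least four of them are nonzero, their motion on this circle turns out to obey the equations which Gibbons and Tsarev \cite{gt1,gt2} found for the reductions of the Benney system. The Gauss equation then becomes an identity between sums of residues. This identity excludes five principal normals at once, and its successive compatibility conditions exclude four. Residue formulas for the curvature of metrics attached to the Gibbons--Tsarev equations appear in \cite{glr}, but we need no result from that theory. The argument uses that the circle contains the origin, and the classification for other Einstein constants remains open.

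Section \ref{sec-prelim} collects standard facts, and Section \ref{sec-lemmas} contains three lemmas. We prove Theorem \ref{th-existence} in Section \ref{sec-bohm} and Theorem \ref{th-three} in Section \ref{sec-three}. The classification theorems are deduced in Section \ref{sec-last}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Analyticity}
Einstein metrics are real analytic \cite[Theorem 5.26]{besse}. Hence, the Weyl tensor of a nontrivial Einstein manifold is nonzero on an open dense set. We shall use two further facts about analytic metrics. An isometry between connected open subsets of complete simply connected manifolds extends to a global isometry \cite[Chapter VI]{kn}. A local Killing field on a simply connected manifold extends to a global one \cite{nomizu}.

\subsection{Principal normals}
Let $f\colon M^n\to\Q_c^{n+2}$ be nontrivial and relatively Ricci-flat, where we now allow any ambient curvature $c\in\R$. Let $\alpha$ be its second fundamental form, $H={\rm trace}\,\alpha$, and $\Delta=\ker\alpha$. By the Gauss equation, our hypothesis means that
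\begin{equation}\label{eq-ricci}
A_H=A_1^2+A_2^2,
\end{equation}
where $A_1,A_2$ are the shape operators of an orthonormal normal frame.

Consider a point where the Weyl tensor is nonzero. This tensor lives on $\Delta^\perp$ and is trace free, so that
\[
m:=\dim\Delta^\perp\ge4 .
\]
By \eqref{eq-ricci}, $H\ne0$. Taking $H/|H|$ as the first normal vector, we get
\[
A_2^2=|H|A_1-A_1^2,\qquad {\rm trace}\,A_1=|H|.
\]
In particular, $A_1\ge0$. Also, $A_2$ commutes with $A_1$, unless $A_1$ has two distinct eigenvalues whose sum is $|H|$. In that case, the other $n-2$ eigenvalues would vanish, giving $m\le2$. So, the normal bundle is flat on a dense set, and hence everywhere.

Consequently, $TM=E_0\oplus E_1\oplus\dots\oplus E_\ell$ orthogonally, where $E_0=\Delta$ may be zero, and $\alpha(X,\cdot)=\langle X,\cdot\rangle\eta_i$ for $X\in E_i$. The vectors $\eta_0=0,\eta_1,\dots,\eta_\ell$ are distinct, and $\eta_1,\dots,\eta_\ell$ are the nonzero \emph{principal normals}. We write $m_i=\dim E_i$. Then
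\begin{equation}\label{eq-circle}
H=\sum_i m_i\eta_i,\qquad |\eta_i|^2=\langle\eta_i,H\rangle .
\end{equation}
So, the $\eta_i$ lie on the circle with diameter $[0,H]$, and no three of them are collinear.

Let $M^*$ be the open dense set where the Weyl tensor is nonzero and the multiplicities are locally constant. On $M^*$, for $X\in E_j$ and $Y,Y'\in E_i$ with $i\ne j$, the Codazzi equation gives
\begin{equation}\label{eq-codazzi}
\langle\nabla_YX,Y'\rangle=\gamma_i(X)\langle Y,Y'\rangle,\qquad
\nabla^\perp_X\eta_i=\gamma_i(X)(\eta_j-\eta_i),
\end{equation}
for certain linear forms $\gamma_i$. It also gives $\nabla_X^\perp\eta_j=0$ if $m_j\ge2$. Finally, for $Z\in E_l$ with $l\ne i,j$, it reads
\[
\langle\nabla_XY,Z\rangle(\eta_i-\eta_l)=\langle\nabla_YX,Z\rangle(\eta_j-\eta_l),
\]
so that both coefficients vanish. Thus, all sums of the $E_i$ are integrable, and $M^*$ is locally diffeomorphic to the product of the leaves of the $E_i$. This was observed in \cite{dov1}.

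\subsection{Rotational submanifolds}\label{sec-rotational}
Let $F\colon\Sigma\times_vN^q\to\R^l$, $q\ge2$, be an isometric immersion of a warped product. Suppose that its second fundamental form satisfies $\alpha(Y,\cdot)=\langle Y,\cdot\rangle\eta$ for all $Y\in TN$, where $\eta\not\equiv0$. Then, after a rigid motion and a rescaling of $v$,
\begin{equation}\label{eq-rotational}
F(x,y)=(h(x),v(x)G(y)),
\end{equation}
where $G\colon N\to\s^q$ is a local isometry.

To see this, note that the derivative of $F_*Y$ along $X\in T\Sigma$ is $X(\log v)F_*Y$. Hence, $F=h(x)+v(x)G(y)$. The immersion $G$ is totally umbilical and not totally geodesic, so we may assume that it takes values in the unit sphere of a subspace $\R^{q+1}$. Now, $F_*X\perp F_*Y$ implies that $h_*X\perp\R^{q+1}$, which gives \eqref{eq-rotational}.

If a multiply warped product has two such fibers, the last assertion shows that the two subspaces are orthogonal. Thus, $F=(h,uG_1,vG_2)$.

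\section{Key Lemmas}\label{sec-lemmas}

The first lemma removes the relative nullity $\Delta$.

\begin{lemma}\label{lem-nullity}
Let $N^m\subset M^*$ be a small piece of a leaf of $\Delta^\perp$. Then $f(N)$ lies in a totally umbilical submanifold $\Q_{\tilde c}^{m+2}$ whose normal bundle along $N$ is $\Delta$. The immersion $N\to\Q_{\tilde c}^{m+2}$ is relatively Ricci-flat, with principal normals $\eta_1,\dots,\eta_\ell$. Near $N$, the submanifold is parametrized by $\exp_{f(x)}X$, with $x\in N$ and $X\in\Delta_x$.
\end{lemma}

\begin{proof}
The leaves of $\Delta$ are totally geodesic in $\Q_c^{n+2}$. Take a geodesic in one of them, with unit velocity $X$, and write $\gamma_i=\gamma_i(X)$. The Riccati equation for the splitting tensor \cite[Chapter 7]{dt} is $\gamma_i'+\gamma_i^2+c=0$. Hence, $\gamma_i=v_i'/v_i$, where $v_i=C+\gamma_i(0)S$ and $C,S$ are the standard solutions of $y''+cy=0$. By \eqref{eq-codazzi}, $\eta_i=\eta_i(0)/v_i$ in a parallel normal frame. So, \eqref{eq-circle} becomes
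\[
\sum_{j=1}^\ell\frac{m_j\langle\eta_i(0),\eta_j(0)\rangle}{v_j}=\frac{|\eta_i(0)|^2}{v_i}.
\]

Group the indices $1,\dots,\ell$ into classes according to the value of $\gamma_i(0)$. The functions $1/v_i$ of different classes are linearly independent. Thus, for each class $I$, the vector $H_I=\sum_{j\in I}m_j\eta_j(0)$ satisfies
\[
\langle\eta_i(0),H_I\rangle=|\eta_i(0)|^2 \ \ (i\in I),\qquad \langle\eta_i(0),H_I\rangle=0\ \ (i\notin I).
\]
In particular, $H_I\ne0$. The line $H_I^\perp$ contains at most one nonzero point of the circle, so at most one index lies outside $I$. If there were more than one class, we would have $\ell=2$ and $m_1=m_2=1$, contrary to $m\ge4$. Therefore, $\gamma_1=\dots=\gamma_\ell$ on $\Delta$.

It follows that $\Delta|_N$ is a parallel subbundle of the normal bundle of $f|_N$ consisting of umbilical directions. By the Ricci and Codazzi equations, it has a parallel orthonormal frame with constant principal curvatures. Each member of this frame is the normal of a totally umbilical hypersurface containing $f(N)$, and $\Q^{m+2}_{\tilde c}$ is the intersection of these hypersurfaces. The remaining assertions follow from \eqref{eq-circle} and from the first sentence of the proof.
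\end{proof}

Suppose now that $\Delta=0$. Working locally on $M^*$, we identify the normal spaces with $\C$ by a parallel orthonormal frame. By \eqref{eq-circle}, there are distinct real functions $t_i$ such that
\begin{equation}\label{eq-t}
\eta_i=\frac{\ii H}{t_i+\ii},\qquad \sum_i\frac{\ii\, m_i}{t_i+\ii}=1 .
\end{equation}
Let $J=\{j\,;\,m_j=1\}$. For $j\in J$, let $x_j$ be a coordinate on the leaf of $E_j$, and write $x=(x_j)_{j\in J}$ and $\partial_j=\partial/\partial x_j$.

\begin{lemma}\label{lem-motion}
For $X\in E_j$, set $\lambda(X)=-\im\big((t_j+\ii)XH/H\big)$ and $\beta(X)=-\im(XH/H)$. Then, for $i\ne j$,
\begin{equation}\label{eq-motion}
Xt_i=-\lambda(X)\frac{1+t_i^2}{t_i-t_j},\qquad
\gamma_i(X)=(1+t_j^2)\Big(\frac{\lambda(X)}{(t_i-t_j)^2}+\frac{\beta(X)}{t_i-t_j}\Big).
\end{equation}
If $\lambda(X)=0$, then $Xt_j=0$ as well. Moreover, the $\eta_i$ depend only on $x$, and
\begin{equation}\label{eq-metric}
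g=\sum_{j\in J}v_j(x)^2dx_j^2+\sum_{a\notin J}v_a(x)^2\bar g_a,
\end{equation}
where $\bar g_a$ is a metric on the leaf of $E_a$.
\end{lemma}

\begin{proof}
Logarithmic differentiation of $t_i+\ii=\ii H/\eta_i$, together with \eqref{eq-codazzi}, gives
\[
\frac{Xt_i}{t_i+\ii}=\frac{XH}{H}-\gamma_i(X)\frac{t_i-t_j}{t_j+\ii}.
\]
Multiply this by $t_j+\ii$, or by $t_i+\ii$, and take imaginary parts. The results are the two formulas \eqref{eq-motion}. If $\lambda(X)=0$, then $Xt_i=0$ for $i\ne j$, and the second identity in \eqref{eq-t} gives $Xt_j=0$.

Now let $m_j\ge2$, so that $X\eta_j=0$. Then $(t_j+\ii)XH/H=Xt_j$ is real, that is, $\lambda(X)=0$. Hence, $Xt_j=0$ and $XH=0$. So, $\gamma_i(X)=0$ and $X\eta_i=0$ for all $i\ne j$. Thus, the $\eta_i$ depend only on $x$ and, by \eqref{eq-codazzi}, so do the $\gamma_i(\partial_k)$. The first identity in \eqref{eq-codazzi} now yields \eqref{eq-metric}, with $\partial_k\log v_i=\gamma_i(\partial_k)$ for $i\ne k$.
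\end{proof}

The third lemma concerns only functions of two variables. It will supply the final contradiction in the proof of Theorem \ref{th-three}.

\begin{lemma}\label{lem-pde}
Let $\phi,\tau_1,\tau_2$ be real functions on an open subset of $\R^2$. Suppose that $\kappa=\cot\phi$ is finite and that $\kappa\tau_1\tau_2$ never vanishes. Set $S=1+\kappa^2$, and call a pair of functions $(F_1,F_2)$ \emph{compatible} if
\[
\partial_2F_1=\partial_1F_2=S(\tau_2F_1+\tau_1F_2).
\]
Assume that the pair
\[
(\sigma_1,\sigma_2)=(\partial_1\phi+2\kappa\tau_1,\,-\partial_2\phi-2\kappa\tau_2)
\]
is compatible. Then there is no compatible pair of complex functions $(Z_1,Z_2)$ such that $\im Z_j=\tau_j$ and $(\kappa+\ii)(2\kappa+\ii)Z_1\bar Z_2$ is real.
\end{lemma}

\begin{proof}
Suppose that there is one. Then $(\tau_1,\tau_2)$ is compatible, and the hypothesis on $(\sigma_1,\sigma_2)$ becomes
\begin{equation}\label{eq-phi}
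\partial_1\partial_2\phi=S(\tau_2\partial_1\phi+\tau_1\partial_2\phi)-4\kappa S\tau_1\tau_2 .
\end{equation}
Set $y_j=\partial_j\phi/\tau_j$. We first derive an identity which will be used twice.

For $a\in\{1,2\}$, write
\[
(a\kappa+\ii)((a+1)\kappa+\ii)=U+\ii V=Re^{\ii\vartheta},
\]
and regard $\vartheta$ as a function of $\phi$. Given any compatible pair $(Z_1,Z_2)$ with imaginary part $(\tau_1,\tau_2)$, define
\[
\rho_1=U+V\frac{\re Z_1}{\tau_1},\qquad \rho_2=U-V\frac{\re Z_2}{\tau_2}.
\]
One has $\tau_1\tau_2(\rho_1\rho_2-R^2)=-V\im\big((U+\ii V)Z_1\bar Z_2\big)$, and $V\ne0$. So, $\rho_1\rho_2=R^2$ if and only if $Z_2=re^{\ii\vartheta}Z_1$ for a real function $r\ne0$. We claim that, in this case,
\begin{equation}\label{eq-twice}
\frac{\vartheta''}{S}\,y_1y_2+\frac{2(\vartheta'U-\kappa V)}{R^2}(\rho_2y_1+\rho_1y_2)
+4\Big(\frac{SUV}{R^2}-\kappa\vartheta'\Big)=0 .
\end{equation}

Indeed, set
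\[
A_1=r\tau_1=\im(e^{-\ii\vartheta}Z_2)=\frac{\tau_2\rho_2}{R},\qquad
A_2=\frac{\tau_2}{r}=\im(e^{\ii\vartheta}Z_1)=\frac{\tau_1\rho_1}{R}.
\]
Compatibility gives $\partial_2\arg Z_1=SA_1\sin\vartheta$ and $\partial_1\arg Z_2=-SA_2\sin\vartheta$. Hence,
\begin{equation}\label{eq-arg}
\partial_1\partial_2\vartheta+\partial_1(SA_1\sin\vartheta)+\partial_2(SA_2\sin\vartheta)=0.
\end{equation}
Differentiating the imaginary parts which define $A_1$ and $A_2$, we find
\begin{align*}
\partial_1A_1&=S\tau_2(2\tau_1\cos\vartheta-A_2)+S\tau_1A_1-r\,(\re Z_1)\,\partial_1\vartheta,\\
\partial_2A_2&=S\tau_1(2\tau_2\cos\vartheta-A_1)+S\tau_2A_2+r^{-1}(\re Z_2)\,\partial_2\vartheta .
\end{align*}
Here, $r\re Z_1\sin\vartheta=\tau_2-A_1\cos\vartheta$ and $r^{-1}\re Z_2\sin\vartheta=A_2\cos\vartheta-\tau_1$. Substitute these expressions and \eqref{eq-phi} into \eqref{eq-arg}, using $S'=-2\kappa S$. The result is
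\begin{multline*}
\vartheta''\partial_1\phi\,\partial_2\phi+2S(\vartheta'\cos\vartheta-\kappa\sin\vartheta)(A_1\partial_1\phi+A_2\partial_2\phi)\\
+4S(S\sin\vartheta\cos\vartheta-\kappa\vartheta')\tau_1\tau_2=0,
\end{multline*}
which is \eqref{eq-twice}.

Put $E=4\kappa^2+1$ and $F=9\kappa^2+1$. We apply \eqref{eq-twice} first to the given pair, with $a=1$. Then
\[
U=2\kappa^2-1,\quad V=3\kappa,\quad R^2=SE,\quad
\vartheta'=\frac{3(2\kappa^2+1)}{E},\quad \frac{\vartheta''}{S}=\frac{12\kappa}{E^2},
\]
and we obtain
\begin{equation}\label{eq-first}
\rho_1\rho_2=SE,\qquad \rho_2y_1+\rho_1y_2=2\kappa y_1y_2-4\kappa E .
\end{equation}

Next, take $a=2$ and the compatible pair $\tilde Z_j=\frac15(3\re Z_j-2\sigma_j)+\ii\tau_j$. Now,
\[
U=6\kappa^2-1,\quad V=5\kappa,\quad R^2=EF,\quad
\vartheta'=\frac{5S(6\kappa^2+1)}{EF},\quad \frac{\vartheta''}{S}=\frac{12\kappa}{E^2}+\frac{48\kappa}{F^2}.
\]
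The functions attached to this pair are $\tilde\rho_j=\rho_j-2\kappa y_j$. By \eqref{eq-first},
\[
\tilde\rho_1\tilde\rho_2=SE+8\kappa^2E=EF,\qquad
\tilde\rho_2y_1+\tilde\rho_1y_2=-2\kappa y_1y_2-4\kappa E .
\]
The first equality shows that \eqref{eq-twice} applies again. Multiplied by $E^2F^2/10$, it reads
\[
6\kappa(29\kappa^4+10\kappa^2+1)y_1y_2-(23\kappa^4-2\kappa^2-1)(2\kappa y_1y_2+4\kappa E)-4\kappa SEF=0.
\]
The left-hand side equals $8\kappa E^2(y_1y_2-4\kappa^2)$. Thus, $y_1y_2=4\kappa^2$, and \eqref{eq-first} gives $\rho_2y_1+\rho_1y_2=-4\kappa(2\kappa^2+1)$. But then
\[
(\rho_2y_1-\rho_1y_2)^2=16\kappa^2\big((2\kappa^2+1)^2-SE\big)=-16\kappa^4<0,
\]
which is impossible.
\end{proof}

\section{B\"ohm Metrics in Codimension Two}\label{sec-bohm}

To realize \eqref{eq-doubly} as a rotational submanifold, we need gradient estimates for $u$ and $v$. At an endpoint of the interval, the map $(h(s),u(s)y,v(s)z)$ is smooth as soon as $h$ is smooth and even about that point.

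\begin{proof}[Proof of Theorem \ref{th-existence}]
(i) For $\epsilon=0$, equations \eqref{eq-ode} give
\[
(u^{p-1}v^qu')'=(p-1)u^{p-2}v^q,\qquad (u^pv^{q-1}v')'=(q-1)u^pv^{q-2}.
\]
So, $u',v'>0$ for $s>0$, and $v''(0)>0$. They also show that the even function $\Theta=1-u'^2-v'^2$ satisfies
\[
(u^{2p-2}v^{2q-2}\Theta)'=2u^{2p-3}v^{2q-3}u'v'(uu'+vv').
\]
Since $\Theta(0)=0$, we get $\Theta>0$ for $s>0$, and $\Theta/s^2$ has a positive limit at $0$. Therefore, $h=\int_0^s\sqrt\Theta$ extends to a smooth even function, and \eqref{eq-embedding} is an isometric immersion. It is injective and proper, because $(h,u,v)$ has unit speed and increasing components.

\medskip
(ii) We may assume that $M$ is not round. Set $\varphi=u'/u$, $\psi=v'/v$, and
\[
a=\frac{1-u'^2}{u^2}-1,\quad b=\frac{1-v'^2}{v^2}-1,\quad k=-\varphi\psi-1,\quad a_0=-\frac{u''}{u}-1 .
\]
The last four functions are smooth on the closed interval and even about its endpoints. By \eqref{eq-ode},
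\begin{equation}\label{eq-constraint}
a_0=-(p-1)a-qk,\qquad p(p-1)a+q(q-1)b+2pqk=0 .
\end{equation}
Hence, $X=pa+qk$ and $Y=qb+pk$ satisfy
\begin{equation}\label{eq-XY}
2pX=p(p+1)a-q(q-1)b,\qquad 2qY=q(q+1)b-p(p-1)a .
\end{equation}
At an endpoint where $u=0$, one has $a=a_0$, that is, $X=0$. Likewise, $Y=0$ where $v=0$. Differentiation gives
\begin{gather*}
a'=-2\varphi X,\qquad b'=-2\psi Y,\qquad a_0'=(p-1)\varphi(a-a_0)+q\psi(k-a_0),\\
\varphi'=\varphi(\psi-\varphi)-\frac{q-1}{p}\,Y,\qquad \psi'=\psi(\varphi-\psi)-\frac{p-1}{q}\,X .
\end{gather*}

We first show that $a,b>0$. The function $A=u^2a$ satisfies $A'=2u^2\varphi a_0$, and so
\[
A''+\big((p-2)\varphi+q\psi\big)A'-2(p-1)(1+\varphi^2)A=-2u^2(a_0^2+qk^2).
\]
The first two terms are ${\rm div}\,\nabla A-2\langle\nabla\log u,\nabla A\rangle$. Thus, this is an elliptic equation with smooth coefficients on the connected open set $\{u>0\}\subset M$, and $A$ vanishes outside this set. By the strong maximum principle, either $A>0$ on it or $A$ is a nonpositive constant. The second alternative forces $a=a_0=k=0$, and then $M$ is round. So, $a>0$ where $u>0$ and, similarly, $b>0$ where $v>0$. Since $X$ or $Y$ vanishes at each endpoint, \eqref{eq-XY} shows that $a,b>0$ there as well. By \eqref{eq-constraint}, $k<0$.

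Next, we show that $X,Y\ge0$. Suppose that $Y<0$ somewhere. By \eqref{eq-XY}, at a maximum point of $a/b$ we have $p(p-1)a>q(q+1)b$ and $Y<0<X$. So, this point is interior. There, $\varphi X/a=\psi Y/b$, which gives $\varphi\psi\le0$. As $X/a$ and $Y/b$ are functions of $a/b$, at that point
\[
\frac12\Big(\log\frac ab\Big)''=\varphi(\varphi-\psi)\frac Xa+\psi(\varphi-\psi)\frac Yb
+XY\,\frac{q(q-1)b-p(p-1)a}{pq\,ab}.
\]
The first two terms are nonnegative and the third is positive, a contradiction. Thus, $Y\ge0$ and, by symmetry, $X\ge0$.

Since $pX+qY=pa+qb>0$, at each point one of the inequalities $pa\ge q|k|$ and $qb\ge p|k|$ is strict. Therefore,
\[
ab>k^2\quad\text{on the closed interval.}
\]

For the Euclidean embedding, note that
\[
1-u'^2-v'^2=u^2v^2\big(ab-k^2+a+b-2k\big),
\]
and that the last factor is positive. Let $h$ be a primitive of $uv\sqrt{ab-k^2+a+b-2k}$. It is smooth, strictly increasing and even about the endpoints. So, $(h,uy,vz)$ is an isometric embedding into $\R^{n+2}$.

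For the spherical immersion, let $w$ be the column vector $(u,v)$. The matrix
\[
{\rm Id}-ww^T-w'w'^T=\begin{pmatrix}u^2a&uvk\\ uvk&v^2b\end{pmatrix}
\]
is positive definite in the interior, so $r^2:=1-u^2-v^2$ is positive there. At the endpoints, $r^2$ equals $v^2b$ or $u^2a$, which is positive too. Taking determinants, we get
\[
r^2(1-u'^2-v'^2-r'^2)=u^2v^2(ab-k^2).
\]
Hence, if $\theta$ is a primitive of $uv\sqrt{ab-k^2}/r^2$, then $(r\cos\theta,r\sin\theta,uy,vz)$ is a smooth isometric immersion into $\s^{n+2}$.
\end{proof}

\section{Proof of Theorem \ref{th-three}}\label{sec-three}

The number $\ell$ is lower semicontinuous, so it is enough to bound it on $M^*$. By Lemma \ref{lem-nullity}, we may assume that $\Delta=0$. Throughout this section, we suppose that $\ell\ge4$, and we work locally in the setting of Lemma \ref{lem-motion}.

\subsection{The Gibbons--Tsarev equations}
For $j\in J$, write $\lambda_j=\lambda(\partial_j)$ and $\beta_j=\beta(\partial_j)$. Introduce an auxiliary variable $t$ and the vector fields
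\[
D_j=\partial_j-\lambda_j\frac{1+t^2}{t-t_j}\,\partial_t .
\]
We claim that they commute. By \eqref{eq-motion}, $D_j$ is tangent to the hypersurfaces $t=t_i$, $i\ne j$. Hence, $[D_j,D_k]=\Phi\,\partial_t$, where $\Phi$ is rational in $t$, has at most simple poles, located at $t_j$ and $t_k$, and is $O(t)$ at infinity. So, $(t-t_j)(t-t_k)\Phi$ is a polynomial of degree at most three. It vanishes at $\pm\ii$ and at the $t_i$ with $i\ne j,k$. Since $\ell\ge4$, it vanishes identically.

The coefficient of $\partial_t$ in $D_j$ is $-\lambda_j(t+t_j)+O(1/t)$. Therefore, the vanishing of the polynomial part of $\Phi$ at infinity is the integrability condition of the system
\[
\partial_jL=\lambda_jL,\qquad \partial_jb=\lambda_jt_jL\qquad(j\in J).
\]
Choose a real solution with $L>0$, and replace $t$ by $z=Lt+b$. We use the following notation:
\begin{gather*}
\mu_i=Lt_i+b,\qquad \mu_{ij}=\mu_i-\mu_j,\qquad \xi_i=z-\mu_i,\qquad \iota=b-\ii L,\\
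\nu_i=\mu_i-b,\qquad \zeta_i=\mu_i-\iota=\nu_i+\ii L,\qquad N_i=|\zeta_i|^2,\qquad N_{ij}=\nu_i\nu_j+L^2 .
\end{gather*}
Set also $p_j=\lambda_jN_j$ and $q_j=\beta_jN_j/L$. In the variables $(x,z)$, we have $D_j=\partial_j-(p_j/\xi_j)\partial_z$. For $i\ne j$, Lemma \ref{lem-motion} and the definition of $L$ and $b$ give
\begin{equation}\label{eq-lowner}
\partial_j\mu_i=-\frac{p_j}{\mu_{ij}},\qquad \partial_j\iota=\frac{p_j}{\zeta_j},\qquad
\partial_j\log v_i=\frac{p_j}{\mu_{ij}^2}+\frac{q_j}{\mu_{ij}}.
\end{equation}
In particular,
\begin{equation}\label{eq-bL}
\partial_jb=\frac{p_j\nu_j}{N_j},\quad \partial_jL=\frac{p_jL}{N_j},\quad
\partial_j\log\zeta_i=-\frac{p_j}{\mu_{ij}\zeta_j},\quad D_j\xi_i=\frac{p_j\xi_i}{\mu_{ij}\xi_j}.
\end{equation}
By Lemma \ref{lem-motion}, $\partial_j\mu_j=0$ wherever $p_j=0$.

After shrinking the domain, we may assume that each $p_j$ and each $q_j$ either vanishes identically or has no zeros. We call an index $j$ \emph{active} if $j\in J$ and $(p_j,q_j)\ne(0,0)$.

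For $j\ne k$ in $J$, call a pair of functions $(F_j,F_k)$ of $x$ \emph{admissible} if
\[
\partial_kF_j=\partial_jF_k=\frac{p_kF_j+p_jF_k}{\mu_{jk}^2}.
\]
By \eqref{eq-bL}, any pair satisfies
\begin{equation}\label{eq-criterion}
D_k\frac{F_j}{\xi_j}-D_j\frac{F_k}{\xi_k}
=\frac{1}{\xi_j\xi_k}\Big(\xi_k\partial_kF_j-\xi_j\partial_jF_k-\frac{p_kF_j+p_jF_k}{\mu_{jk}}\Big).
\end{equation}
The expression in parentheses is affine in $z$, and it vanishes identically if and only if the pair is admissible. For a real pair, it suffices to test this at the nonreal point $z=\iota$. So, \emph{a real pair is admissible if and only if}
\begin{equation}\label{eq-closed}
\partial_k(F_j/\zeta_j)=\partial_j(F_k/\zeta_k).
\end{equation}

\begin{proposition}\label{prop-admissible}
The pairs $(p_j,p_k)$ and $(q_j,q_k)$ are admissible. So is $(\partial_jF,\partial_kF)$, when $F$ is $\iota$, $\mu_j+\mu_k$, or $\mu_i$ with $i\ne j,k$.
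\end{proposition}

\begin{proof}
For $(p_j,p_k)$, this follows from \eqref{eq-criterion} and $[D_j,D_k]=0$. Next, $\ii HL=\eta_i\zeta_i$, and \eqref{eq-codazzi} gives $\partial_j\log\eta_i=(\mu_{ij}/\zeta_j)\,\partial_j\log v_i$. Hence, $\partial_j\log(HL)=q_j/\zeta_j$, so that $(q_j,q_k)$ satisfies \eqref{eq-closed}.

From $\partial_kp_j=2p_jp_k/\mu_{jk}^2$ and \eqref{eq-bL}, we get
\[
D_k\frac{p_j}{\xi_j}=\frac{p_jp_k}{\mu_{jk}^2}\Big(\frac1{\xi_j}+\frac1{\xi_k}\Big).
\]
Evaluating at $z=\iota$ and at $z=\mu_i$ proves the assertion for these functions. Finally,
\[
\partial_j\partial_k(\mu_j+\mu_k)=\partial_k\frac{p_j}{\mu_{jk}}-\partial_j\frac{p_k}{\mu_{jk}}
=\frac{p_k\partial_j\mu_j+p_j\partial_k\mu_k}{\mu_{jk}^2},
\]
while $p_k\partial_j\mu_k+p_j\partial_k\mu_j=0$.
\end{proof}

\subsection{The Gauss equation as a sum of residues}
For $j\in J$, set $e_j=\partial_j/v_j$, $P_j=p_j/v_j$, $Q_j=q_j/v_j$ and $R_j=e_j\mu_j+2Q_j$. Define
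\[
T_j=\frac{P_j^2}{\xi_j}+P_jR_j+(e_jP_j+Q_jR_j)\,\xi_j,\qquad
\DD_j=D_j-\frac{p_j}{\xi_j^2}+\frac{2q_j}{\xi_j}.
\]
For $j\notin J$, we let $e_j$, $P_j$, $Q_j$ and $T_j$ be zero. Thus, $T_j=0$ unless $j$ is active.

\begin{proposition}\label{prop-residue}
The following assertions hold:
\begin{itemize}[parsep=1ex]
\item[\rm i)] For any three distinct indices $i,j,l$,
\begin{equation}\label{eq-triple}
\sum_{k=1}^{\ell}\Res_{z=\mu_k}\frac{T_k}{\xi_i^2\xi_j^2\xi_l^2}=-\frac{2|H|^2L^4}{N_iN_jN_l}.
\end{equation}
\item[\rm ii)] For $k\in J$, the function $\DD_kT_k$ is regular at $z=\mu_k$. For $j\ne k$, one has $\DD_kT_j=O(\xi_j^2)$ at $z=\mu_j$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $\gamma_{ij}=e_j\log v_i=P_j/\mu_{ij}^2+Q_j/\mu_{ij}$. In the metric \eqref{eq-metric}, a plane spanned by vectors of $E_i$ and $E_j$ has sectional curvature $K_{ij}$, where
\[
-K_{ij}=e_j\gamma_{ij}+\gamma_{ij}^2+e_i\gamma_{ji}+\gamma_{ji}^2+\sum_{k\ne i,j}\gamma_{ik}\gamma_{jk}.
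\]
We have the two identities
\begin{gather*}
\gamma_{ik}\gamma_{jk}=\frac{P_k^2}{\mu_{ik}^2\mu_{jk}^2}+Q_k\frac{\gamma_{jk}-\gamma_{ik}}{\mu_{ij}},\\
e_j\gamma_{ij}+\gamma_{ij}^2+\frac{Q_j\gamma_{ij}}{\mu_{ij}}
=\frac{3P_j^2}{\mu_{ij}^4}+\frac{2P_jR_j}{\mu_{ij}^3}+\frac{e_jP_j+Q_jR_j}{\mu_{ij}^2}+\frac{e_jQ_j}{\mu_{ij}}.
\end{gather*}
The second uses $e_j\mu_i=-P_j/\mu_{ij}$, and the first three terms on its right-hand side are the residue of $T_j/(\xi_i^2\xi_j^2)$ at $\mu_j$. Hence, with $C_j=e_jQ_j+\sum_{k\ne j}Q_k\gamma_{jk}$,
\[
-K_{ij}=\sum_{k=1}^\ell\Res_{z=\mu_k}\frac{T_k}{\xi_i^2\xi_j^2}+\frac{C_j-C_i}{\mu_{ij}}.
\]
Multiply this by $\mu_{ij}$ and sum cyclically over $i,j,l$. The $C$'s cancel, and
\[
\sum_{\rm cyc}\frac{\mu_{ij}}{\xi_i^2\xi_j^2}=-\frac{\mu_{ij}\mu_{jl}\mu_{li}}{\xi_i^2\xi_j^2\xi_l^2}.
\]
On the other hand, the Gauss equation gives $K_{ij}=c+|H|^2L^2N_{ij}/(N_iN_j)$, and so
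\begin{equation}\label{eq-cyclic}
\sum_{\rm cyc}\mu_{ij}K_{ij}=-\frac{2|H|^2L^4}{N_iN_jN_l}\,\mu_{ij}\mu_{jl}\mu_{li}.
\end{equation}
This proves \eqref{eq-triple}.

\medskip
(ii) Let $j\in J$, and write $T_j=P_j^2\xi_j^{-1}+c_0+c_1\xi_j$. The polar part of $v_j^{-1}\DD_jT_j$ at $\mu_j$ is
\[
\frac{P_j(P_jR_j-c_0)}{\xi_j^2}+\frac{2(P_je_jP_j+Q_jc_0-P_jc_1)}{\xi_j}.
\]
It vanishes by the choice of $c_0$ and $c_1$, which proves the first assertion.

For the second, we may assume that $j\in J$. Note that $\DD_j$ and $\DD_k$ commute. Indeed, $D_k(q_j/\xi_j)=D_j(q_k/\xi_k)$ by \eqref{eq-criterion}. The same holds with $p$ in place of $q$, and the $z$-derivative of that identity is $D_k(p_j/\xi_j^2)=D_j(p_k/\xi_k^2)$.

Suppose that $p_j\ne0$. By \eqref{eq-bL}, $\DD_kT_j$ has at most a simple pole at $\mu_j$, with residue
\[
\partial_k(P_j^2)-2P_j^2\Big(\frac{p_k}{\mu_{jk}^2}-\frac{q_k}{\mu_{jk}}\Big).
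\]
This is zero, by \eqref{eq-lowner} and the formula for $\partial_kp_j$. So, $\DD_kT_j=u_0+u_1\xi_j+O(\xi_j^2)$. The polar part of $\DD_j\DD_kT_j$ at $\mu_j$ is then
\[
-p_ju_0\,\xi_j^{-2}+2(q_ju_0-p_ju_1)\,\xi_j^{-1}.
\]
But $\DD_j\DD_kT_j=\DD_k\DD_jT_j$ is regular there. Hence, $u_0=u_1=0$.

If $p_j=0$, then $T_j=2Q_j^2\xi_j$. Admissibility of $(q_j,q_k)$ gives $\partial_kQ_j=-q_kQ_j/\mu_{jk}$, while $\DD_k\xi_j=2q_k\xi_j/\mu_{jk}+O(\xi_j^2)$. The assertion follows in this case too.
\end{proof}

\subsection{Conclusion of the proof}
We reach a contradiction in four steps.

\medskip
{\bf Step 1:} \emph{$\ell=4$, and at least two indices are active.}

Suppose that $\ell\ge5$. For a polynomial $F(z)$, let
\[
\LL_5(F)=\sum_{k=1}^\ell\Res_{z=\mu_k}\frac{F\,T_k}{(\xi_1\cdots\xi_5)^2}.
\]
By \eqref{eq-triple}, there is $B_5\ne0$ such that
\[
\LL_5\big((z-b-\nu)^2(z-b-\nu')^2\big)=B_5(\nu^2+L^2)(\nu'^2+L^2)
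\]
whenever $\nu$ and $\nu'$ are distinct elements of $\{\nu_1,\dots,\nu_5\}$. Both sides have degree at most two in each variable, so the identity holds for all $\nu$ and $\nu'$. The coefficient of $\nu\nu'$ gives $\LL_5((z-b)^2)=0$, whereas that of $\nu^2$ gives $\LL_5((z-b)^2)=B_5L^2$. This is a contradiction, and so $\ell=4$.

If three indices $i,j,l$ were inactive, the left-hand side of \eqref{eq-triple} would be $P_k^2/(\mu_{ki}\mu_{kj}\mu_{kl})^2\ge0$, where $k$ is the fourth index. Its right-hand side is negative. So, we may assume that $1$ and $2$ are active.

We also note that $N_{12}\ne0$. Otherwise, $\eta_1$ and $\eta_2$ would be orthogonal, and \eqref{eq-circle} would give $H=\eta_1+\eta_2$. Then $m_3\eta_3+m_4\eta_4=0$, although $\langle\eta_3,H\rangle$ and $\langle\eta_4,H\rangle$ are positive.

\medskip
{\bf Step 2:} \emph{a bilinear relation between the two active directions.}

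Define
\[
\LL(F)=\sum_{j=1}^4\Res_{z=\mu_j}\frac{F\,T_j}{(\xi_1\xi_2\xi_3\xi_4)^2},\qquad
B=-\frac{2|H|^2L^4}{N_1N_2N_3N_4},\qquad \Psi=\LL((z-b)^3).
\]
By \eqref{eq-triple}, $\LL((z-b-\nu)^2)=B(\nu^2+L^2)$ for four values of $\nu$, and hence for all. Thus, for any $\mu$, and with $\nu=\mu-b$,
\begin{equation}\label{eq-moments}
\begin{gathered}
\LL(1)=B,\qquad \LL(z-\mu)=-B\nu,\qquad \LL((z-\mu)^2)=B(\nu^2+L^2),\\
\LL((z-\mu)^3)=\Psi-B\nu(\nu^2+3L^2).
\end{gathered}
\end{equation}

Let $k\in\{1,2\}$, and set $\hat q_k=q_k-\partial_k(\mu_1+\dots+\mu_4)$. Since $z$-derivatives have no residues, the $\partial_k$-derivative of a residue of a function $G$ is the corresponding residue of $D_kG+p_kG/\xi_k^2$. By \eqref{eq-lowner} and \eqref{eq-bL},
\[
D_k\log(\xi_1\xi_2\xi_3\xi_4)=-\frac{p_k}{\xi_k^2}-\frac{\partial_k(\mu_1+\dots+\mu_4)}{\xi_k}.
\]
So, for a polynomial $F$ independent of $x$,
\[
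\partial_k\LL(F)=\sum_{j=1}^4\Res_{z=\mu_j}\frac{\big(4p_kF/\xi_k^2-p_kF'/\xi_k-2\hat q_kF/\xi_k\big)T_j+F\,\DD_kT_j}{(\xi_1\xi_2\xi_3\xi_4)^2}.
\]
At a point $x$ where $\xi_k^2$ divides $F$, the terms $F\,\DD_kT_j$ contribute nothing, by Proposition \ref{prop-residue}-(ii). Therefore, for $r=2,3$,
\[
\partial_k\big[\LL((z-\mu)^r)\big]\Big|_{\mu=\mu_k}=(4-r)\,p_k\,\LL(\xi_k^{r-2})-2\hat q_k\,\LL(\xi_k^{r-1}),
\]
where $\mu$ is held fixed during the differentiation. By \eqref{eq-moments} and \eqref{eq-bL}, these two equations are
\begin{gather*}
N_k\partial_kB+2Bp_k\frac{L^2-\nu_k^2}{N_k}=2B(p_k+\nu_k\hat q_k),\\
\partial_k\Psi-\nu_k(\nu_k^2+3L^2)\partial_kB+3Bp_k\nu_k-\frac{6BL^2p_k\nu_k}{N_k}=-B(p_k\nu_k+2N_k\hat q_k).
\end{gather*}
In terms of $\omega_k=\hat q_k+2\partial_kb$, they become
\[
\partial_k\log|BL^2|=\frac{2(p_k+\nu_k\omega_k)}{N_k},\qquad
\partial_k\Psi=2BL^2\Big(3\partial_kb+\omega_k+2L\im\frac{\omega_k}{\zeta_k}\Big).
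\]

By Proposition \ref{prop-admissible}, the pair $(\omega_1,\omega_2)$ is admissible. So, $\partial_2\omega_1=\partial_1\omega_2$, and \eqref{eq-closed} holds for it. Hence, $\partial_1\partial_2\Psi=\partial_2\partial_1\Psi$ says that
\[
(p_1+\nu_1\omega_1)\big(3p_2\nu_2+(\nu_2^2-L^2)\omega_2\big)-L^2p_1\omega_2
\]
is symmetric in the indices $1$ and $2$. That is,
\begin{equation}\label{eq-bilinear}
\mu_{12}(N_{12}\omega_1\omega_2+3p_1p_2)+(2N_{12}+\mu_{12}\nu_2)p_1\omega_2-(2N_{12}-\mu_{12}\nu_1)p_2\omega_1=0.
\end{equation}
Multiplied by $-3L$, this is the same as
\begin{equation}\label{eq-real}
\im\big[(2N_{12}-\ii L\mu_{12})(\zeta_1\omega_1+3p_1)(\bar\zeta_2\omega_2+3p_2)\big]=0 .
\end{equation}

\medskip
{\bf Step 3:} \emph{$p_1p_2\ne0$.}

Suppose that $p_1=0$. Then the $\mu_i$, $b$, $L$ and $p_2$ do not depend on $x_1$, and $\omega_1=q_1\ne0$. Equation \eqref{eq-bilinear} reduces to
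\[
\mu_{12}N_{12}\,\omega_2=(2N_{12}-\mu_{12}\nu_1)\,p_2 .
\]
Hence, $0=\partial_1\omega_2=p_2\omega_1/\mu_{12}^2$. So, $p_2=0$, and then $q_2=\omega_2=0$. This is impossible, since $2$ is active. The case $p_2=0$ is symmetric.

\medskip
{\bf Step 4:} \emph{application of Lemma \ref{lem-pde}.}

On a coordinate surface of $(x_1,x_2)$, set
\[
\phi=\arg\zeta_1-\arg\zeta_2,\qquad w_j=\frac{L}{N_j},\qquad \tau_j=w_j\,\partial_jL=w_j^2p_j\ne0 .
\]
As $\zeta_1\bar\zeta_2=N_{12}-\ii L\mu_{12}$, we have
\[
\kappa=\cot\phi=-\frac{N_{12}}{L\mu_{12}}\ne0,\qquad S=1+\kappa^2=\frac{1}{w_1w_2\,\mu_{12}^2}.
\]
By \eqref{eq-bL},
\[
\partial_2\log w_1=\frac{p_2(N_1-N_2)}{N_2\,\mu_{12}^2}=S\tau_2-\frac{p_2}{\mu_{12}^2},
\]
and likewise with the indices exchanged. Consequently, if $(F_1,F_2)$ is admissible, then $(w_1F_1,w_2F_2)$ is compatible in the sense of Lemma \ref{lem-pde}.

From \eqref{eq-lowner} and \eqref{eq-bL}, we also get
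\[
\partial_1\phi=-w_1\partial_1(\mu_1-\mu_2-2b),\qquad \kappa\tau_1=-w_1\partial_1(\mu_2-b).
\]
Exchanging the indices changes the signs of $\phi$ and $\kappa$. Thus, the functions $\sigma_j$ of Lemma \ref{lem-pde} are $\sigma_j=-w_j\partial_j(\mu_1+\mu_2-4b)$. They form a compatible pair, by Proposition \ref{prop-admissible}. For the same reason, so do
\[
Z_j=-\frac{w_j}{3}(\omega_j+3\partial_j\iota)=-\frac{w_j}{3\zeta_j}(\zeta_j\omega_j+3p_j),\qquad j=1,2.
\]
We have $\im Z_j=\tau_j$, and \eqref{eq-real} says that $(\kappa+\ii)(2\kappa+\ii)Z_1\bar Z_2$ is real. This contradicts Lemma \ref{lem-pde} and completes the proof of Theorem \ref{th-three}. \qed

\section{Proofs of Theorems \ref{th-local}--\ref{th-closed}}\label{sec-last}

\begin{proof}[Proof of Theorem \ref{th-local}]
Apply Lemma \ref{lem-nullity} near a point of $M^*$. The totally umbilical submanifold it provides is an affine subspace or a round sphere. So, $f$ has one of the forms (i)--(iii), where $f_0$ is relatively Ricci-flat and has no relative nullity. It remains to show that $f_0$ is a model near each point of an open dense set. Let $c\in\{0,1\}$ be the curvature of its ambient space.

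By Theorem \ref{th-three}, $\ell\le3$. Since $m\ge4$, equations \eqref{eq-circle} exclude $\ell=1$. They also exclude $\ell=2$ with $m_2=1$, for they would give $\langle\eta_1,\eta_2\rangle=0$ and then $(m-2)|\eta_1|^2=0$. If $\ell=3$ and all $m_i\ge2$, then \eqref{eq-metric} is a product metric, so that $K_{ij}=0$ for $i\ne j$. This contradicts the algebraic identity \eqref{eq-cyclic}, taken with $L=1$ and $b=0$. Three cases remain, and in each we combine \eqref{eq-metric} with Section \ref{sec-rotational}.

If the multiplicities are $(1,p,q)$ with $p,q\ge2$, then $f_0$ is of B\"ohm type.

If they are $(m_1,m_2)$ with $m_1,m_2\ge2$, then $f_0$ is a product of two round spheres, and so $c=1$. It is of Schwarzschild type if $m_1=2$. Otherwise, polar coordinates on the first sphere exhibit it as a model of B\"ohm type.

If they are $(1,1,q)$, then $f_0=(h(x),v(x)z)$, and the metric is an Einstein warped product $\Sigma^2\times_v\s^q$. On an open set where $v$ is constant, the Einstein condition gives $c=1$, $v^2=\frac{q-1}{q+1}$, and curvature $q+1$ for $\Sigma$. Where $dv\ne0$, the metric has the form \eqref{eq-schwarzschild} for some constant $\delta\in\R$; see \cite[9.116--9.117]{besse} or \cite{dov2}. The Gauss equation for a plane tangent to $\s^q$ gives $\delta v^{-q-1}=|\eta_3|^2$, so $\delta>0$. Thus, $f_0$ is of Schwarzschild type.

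Conversely, the models are relatively Ricci-flat. The constructions (i)--(iii) multiply all nonzero principal normals by a common factor, so they preserve \eqref{eq-circle}.
\end{proof}

For the global theorems, we continue the warping functions along a geodesic. Observe that \eqref{eq-schwarzschild} has the form \eqref{eq-doubly}, with $p=1$ and $u=v'=\sqrt{U(v)}$.

\begin{proposition}\label{prop-continuation}
Let $f\colon M\to\Q_\epsilon^{n+2}$ be as in Theorem \ref{th-local}, with $M$ complete. Then case {\rm (ii)} does not occur, and $m=n$ in case {\rm (iii)}.

Suppose, further, that the model $f_0$ has the metric \eqref{eq-schwarzschild} or is of B\"ohm type. Then $u$ and $v$ extend analytically to $\R$. Let $I$ be the maximal interval, containing the original one, on which both are positive. Then $I$ is bounded if $\epsilon=1$, and $I\ne\R$ if $\epsilon=0$. About each finite endpoint of $I$, one of $u,v$ is odd with a simple zero, and the other is even and positive. For B\"ohm type, the odd one has derivative $\pm1$. For \eqref{eq-schwarzschild}, the odd one is $u$.
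\end{proposition}

\begin{proof}
Let $W$ be the Weyl tensor. In case (ii), $r^4|W|^2$ is a nonzero constant along a radial geodesic through a point of $M^*$. By analyticity, this persists up to $r=0$, which is absurd. In case (iii) with $m<n$, the same argument applies with $r=\sqrt{1-|w|^2}$, which is the cosine of the arc length along a geodesic.

Now extend an $s$-curve to a geodesic $\gamma\colon\R\to M$. Let $E$ and $E'$ be unit parallel fields along it, initially tangent to $\s^p$ and $\s^q$, respectively. Then $uE$ and $vE'$ are Jacobi fields. So, $u$ and $v$ extend to analytic functions on $\R$ with only simple zeros. Where $uv\ne0$, they satisfy \eqref{eq-ode}, and the functions $-u''/u$, $-v''/v$ and $-u'v'/(uv)$ are sectional curvatures of $M$. In particular, these three functions are bounded on bounded sets.

On $I$, the function $\chi=pu'/u+qv'/v$ satisfies
\[
\chi'=-(p+q)\epsilon-p\Big(\frac{u'}{u}\Big)^2-q\Big(\frac{v'}{v}\Big)^2\le-(p+q)\epsilon-\frac{\chi^2}{p+q}.
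\]
So, $I$ is bounded if $\epsilon=1$. If $\epsilon=0$ and $I=\R$, then $\chi=0$ and $u,v$ are constant, contrary to \eqref{eq-ode}.

At a finite endpoint, boundedness of $u'v'/(uv)$ shows that only one of $u,v$ vanishes, and that the other has zero derivative. For B\"ohm type, the vanishing one has derivative $\pm1$, by \eqref{eq-ode}. For \eqref{eq-schwarzschild}, the identity $v'^2=U(v)$ prevents $v$ from vanishing, and we are free to multiply $u$ by a constant. After relabeling, we thus have the initial conditions \eqref{eq-initial}.

These conditions determine an analytic solution $u=\sum u_js^j$, $v=\sum v_js^j$ uniquely, once $v_0$ is given. Indeed, clear denominators in the first and last equations of \eqref{eq-ode}. For $j\ge2$, their coefficients of $s^{j-2}$ and $s^{j-1}$, respectively, express $pj(j-1)v_0u_j$ and $j(j+p-1)v_0v_j$ in terms of earlier coefficients. Since $(-u(-s),v(-s))$ solves the same problem, $u$ is odd and $v$ is even.
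\end{proof}

\begin{proof}[Proof of Theorem \ref{th-complete}]
Existence follows from Theorem \ref{th-existence}-(i). Conversely, given $f$, lift it to the universal cover $\widetilde M$. Consider any of the local descriptions furnished by Theorem \ref{th-local}. By Proposition \ref{prop-continuation} and the uniqueness in its proof, the functions $u,v$ are those of some $\B^{p,q}$. Hence, the local description of the metric extends to an isometry $\widetilde M\cong\B^{p,q}\times\R^d$.

We claim that the distributions tangent to $\s^p$, $\s^q$ and $\R^d$ do not depend on the description chosen. Since $u',v'>0$, the function $s$ has no positive maximum along a closed geodesic. Thus, $\Sigma_0=\{s=0\}=\s^q\times\R^d$ is the union of all closed geodesics of $\widetilde M$, and $s$ is the distance to it. Let $\pi$ be the nearest point projection onto $\Sigma_0$. The first distribution is $\ker d\pi\cap\ker ds$. The other two are the lifts of the two factors of $\Sigma_0$ orthogonal to $\ker d\pi$. This proves the claim.

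Therefore, the following hold on a dense set and, by continuity, wherever the distributions are defined. The factor $\R^d$ lies in the relative nullity, and $\alpha(Y,\cdot)=\langle Y,\cdot\rangle\eta$ for some $\eta$ and all $Y$ tangent to $\s^q$. If $p\ge2$, the latter also holds for $\s^p$.

So, $f=f_0\times{\rm Id}_{\R^d}$ and, by Section \ref{sec-rotational}, $f_0=(h(x),v(x)z)$ with $x\in\R^{p+1}$. If $p\ge2$, then $f_0=(h(s),uy,vz)$. In this case, $h'^2=1-u'^2-v'^2>0$ for $s>0$, so that $f_0$ is congruent to \eqref{eq-embedding}.

Finally, $f$ is injective on $\Sigma_0$. A deck transformation preserves both $f$ and $\Sigma_0$, so it has fixed points and is the identity. Hence, $M=\widetilde M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-closed}]
The round sphere is totally geodesic in $\s^{n+2}$. The factors of the Einstein product have squared radii $\frac1{n-1}$ and $\frac{n-3}{n-1}$. Their sum is less than one, so the product lies in a small hypersphere of $\s^{n+2}$. The remaining manifolds are covered by Theorem \ref{th-existence}-(ii).

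Conversely, let $M$ be nontrivial and immersed in $\s^{n+2}$. By Theorem \ref{th-local} and Proposition \ref{prop-continuation}, an open subset of $M$ is a model. If it is of B\"ohm type, then $(u,v)|_I$ defines a closed doubly warped Einstein manifold. This manifold is simply connected and shares an open set with $M$, so it is isometric to $M$. If the model is of Schwarzschild type with $v$ constant, then $M$ is the product in the statement, for the same reason.

It remains to exclude \eqref{eq-schwarzschild}. The Killing field $K=\partial_\theta$ extends to $M$. Along the geodesic $\gamma$ of Proposition \ref{prop-continuation}, we have $K=uE$ and $\nabla K=u'\,\gamma'\wedge E$. So, $K$ vanishes at both endpoints $s_\pm$ of $I$, and the minimal period of its flow equals both $2\pi/|u'(s_-)|$ and $2\pi/|u'(s_+)|$. Since $2u'=U'(v)$, the roots $v_\pm=v(s_\pm)$ of $U$ satisfy $U'(v_-)+U'(v_+)=0$.

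At a root of $U$, one has $U'(v)=(q-1)/v-(q+1)v$. Hence, $v_-v_+=\frac{q-1}{q+1}$, and we can write $v_\pm=\sqrt{v_-v_+}\,e^{\pm t}$ with $t>0$. The equalities $v_\pm^{q-1}-v_\pm^{q+1}=\delta$ then give
\[
\frac{\sinh((q-1)t)}{q-1}=\frac{\sinh((q+1)t)}{q+1}.
\]
This is impossible, because $(\sinh x)/x$ is strictly increasing for $x>0$.
\end{proof}

\end{document}
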